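# The Approximability of SPEs in Stochastic Mean-payoff Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the threshold problem for pure subgame-perfect equilibria (SPEs) can be solved up to any given precision in concurrent stochastic mean-payoff games, with any number of players and no assumption on the transitions. That problem is NP-complete in deterministic turn-based games, and its exact version is undecidable in stochastic ones. Our algorithm runs in nondeterministic doubly exponential time. We also show that finite memory suffices up to any precision.

## 1 Introduction

A Nash equilibrium (NE) is a strategy profile against which no player gains by deviating alone. In games played over time, an NE may rest on a punishment that the other players would have no reason to carry out. Subgame-perfect equilibria (SPEs) exclude such threats by asking for an NE after every history, including those that the profile itself never produces.

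We study the *SPE threshold problem* for mean-payoff objectives: does a given game have an SPE whose payoffs lie between given bounds? For deterministic turn-based games, Brice, Raskin and van den Bogaard proved that it is decidable [7], and then that it is NP-complete [8]. With chance moves it becomes undecidable, already for pure strategies and terminal rewards [20]; see also [6, 21]. One can still ask for an algorithm that is correct up to a prescribed precision. Such an algorithm was recently given for NEs in *stopping* games, which end almost surely whatever the players do [6]. To our knowledge, none was known for SPEs in stochastic games that need not stop, even with reachability objectives. We give one for all concurrent stochastic mean-payoff games.

**Contributions.** Our algorithm takes a game, thresholds, a tolerance $\varepsilon\ge0$ and a precision $\eta>0$. It accepts if some $\varepsilon$-SPE meets the thresholds, and rejects if no $(\varepsilon+\eta)$-SPE meets them up to $\eta$ (Theorem 4).

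The difficulty is that a player can deviate infinitely often. If each punishment is approximated with a positive error, however small, he may collect that error at every deviation. We therefore need a discretization whose errors do not accumulate. We build it in three steps.

First, we show that every finite tree of plays can be shortened to a depth that depends only on the game and on the precision. The shortening uses no randomization, and nearly preserves the expected payoffs at every node (Theorem 1). Second, we deduce that equilibrium outcomes can be described by finitely many *promises*, which bound the players' expected payoffs (Theorem 2). Third, we define a finite zero-sum game on those promises, and prove that it punishes each player almost as hard as any equilibrium does (Theorem 3). This is the main step. We show that if it failed, the punished player could reproduce his gain against the original equilibrium.

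Two consequences follow. Up to any precision, every equilibrium can be replaced by a finite-memory one that is as good for all players (Corollary 1). And the infimum of the $\varepsilon$ for which a game has an $\varepsilon$-SPE is computable (Corollary 2).

As in [7, 8], strategies are pure and actions are observed. We do not settle the case of privately randomized strategies, and we do not prove a matching lower bound.

**Related works.** The *negotiation function* of [7], which has a precursor in the work of Flesch and Predtetchinski [12], describes SPEs through games between a Prover and a Challenger. It leads to the NP witnesses of [8], and it was recently adapted to weak SPEs [5]. We keep the architecture of those witnesses: a requirement, an outcome, and strategies for Prover. Their analysis uses the fact that an outcome is a single play, and does not carry over to stochastic games.

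Ummels and Wojtczak proved undecidability for NEs in stochastic games [21], and for randomized NEs in deterministic mean-payoff games [22]. Asadi et al. approximate stationary NEs [2]. Brice, Henzinger and Thejaswini approximate pure and randomized NEs in stopping games by truncating the horizon [6]. We take from them the gap formulation of the problem, and the idea of tracking payoffs together with best-response values.

Promised continuation payoffs go back to Abreu, Pearce and Stacchetti [1], and are common in multi-objective stochastic games [3]. Our treatment of limit behaviour combines end components [10], frequency polytopes [4], and the description of limit-inferior payoffs in [9]. The concave perturbation of Section 6 plays a role similar to that of Everett's strict inequalities in recursive games [11].

Pure $\varepsilon$-SPEs need not exist [19]. Their existence in randomized strategies, for turn-based games, was conjectured in [13]. Neyman recently proved that $\varepsilon$-NEs exist when mixed actions are observed [15]. We do not address existence questions.

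**Structure of the paper.** Section 2 gives the background, and Section 3 defines requirements and promises. Section 4 shortens trees, and Section 5 uses that result to describe outcomes. Section 6 studies the finite negotiation game. Section 7 gives the algorithm. Three proofs are placed in the appendices.

## 2 Background

Vectors are compared coordinatewise, and $|\cdot|$ is the supremum norm. A real number added to a vector is added to each coordinate.

**Games, strategies, equilibria.**

**Definition 1 (Game).** A *stochastic mean-payoff game* has a set $\Pi=\{1,\dots,n\}$ of players, a finite set $V$ of vertices, an initial vertex $v_0$, and a reward function $r:V\to(\mathbb Q\cap[0,1])^n$. There are two kinds of vertices.

- At a *decision vertex*, the players simultaneously pick actions from finite nonempty sets. An explicit table maps each action profile to the next vertex.
- At a *chance vertex*, the next vertex is drawn from a given rational distribution, whose support has at least two elements.

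A *move* is a decision vertex together with an action profile, or a chance vertex together with its draw. We write $P(e,w)$ for the probability that the move $e$ leads to $w$, and call $w$ a *successor* of $e$ if $P(e,w)>0$. We write $\mathrm{Dev}_i(e)$ for the set of vertices obtained when player $i$ alone replaces his action in $e$ by another one. That set is empty for chance moves.

Let $m=|V|$, and let $p$ be the minimum of $1/2$ and of the positive transition probabilities. We assume that every vertex is reachable from $v_0$.

*Remark.* Turn-based games are a special case. The usual concurrent stochastic games are obtained by splitting each stage into a decision and a draw, and by rescaling the rewards.

**Definition 2 (Play, strategy).** A *play* is an infinite sequence $v_0e_0v_1e_1\dots$ in which $e_t$ is a move from $v_t$ with successor $v_{t+1}$. It gives player $i$ the payoff
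$$\mu_i=\liminf_{k\to\infty}\frac1k\sum_{t<k}r_i(v_t).$$
A *history* $h$ is a finite prefix ending in a vertex $\mathrm{last}(h)$. A *strategy* picks an action after each history that ends in a decision vertex.

Fix a strategy profile $\bar\sigma$. We write $u_i(h)$ for the expected payoff of player $i$ after $h$, and $b_i(h)$ for the supremum of the expected payoffs that he can obtain after $h$ by changing his strategy.

The *move of $h$* is the move that $\bar\sigma$ prescribes after $h$. The *children* of $h$ are its one-step extensions by that move. Its *$i$-deviations* are the one-step extensions in which only player $i$ plays another action. For a random child $h'$ and any $i$-deviation $h''$, we have
$$u(h)=\mathbb E\,u(h'),\qquad b_i(h)\ge\mathbb E\,b_i(h'),\qquad b_i(h)\ge b_i(h''),\qquad b_i(h)\ge u_i(h).\tag{1}$$

**Definition 3 ($\varepsilon$-SPE).** The profile $\bar\sigma$ is an *$\varepsilon$-SPE* if $b_i(h)\le u_i(h)+\varepsilon$ for every player $i$ and every history $h$.

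**Definition 4 (Approximate $\varepsilon$-SPE threshold problem).** An instance consists of a game, rationals $\varepsilon\in[0,1]$ and $\eta\in(0,1]$, and rational vectors $y^-,y^+\in[0,1]^n$, all written in binary.

- It is *positive* if some $\varepsilon$-SPE satisfies $y^-\le u(v_0)\le y^+$.
- It is *negative* if no $(\varepsilon+\eta)$-SPE satisfies $y^--\eta\le u(v_0)\le y^++\eta$.

An algorithm solves the problem if it accepts all positive instances and no negative one.

**Set of possible payoffs.** An *end component* is a nonempty set $C$ of moves such that every successor of a move of $C$ has a move in $C$, and such that the resulting graph is strongly connected.

A *circulation* on $C$ is a probability distribution on its moves under which the source and the successor have the same law. Let $\mathrm{Freq}(C)$ be the set of the expected reward vectors of those circulations. Let $\mathrm{Pay}(C)$ be the set of vectors $z$ for which there are $g^1,\dots,g^n\in\mathrm{Freq}(C)$ with $g^k\ge z$ and $g^k_k=z_k$ for each $k$.

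**Lemma 1 (App. A).** *Under any strategy profile, almost surely, the set $C$ of the moves played infinitely often is an end component, and $\mu\in\mathrm{Pay}(C)$.*

**Definition 5 (Routine).** A *routine* $\rho$ of period $L$ on $C$ assigns, to each vertex of $C$ and each time in $\{0,\dots,L-1\}$, a move of $C$ from that vertex. We write $\mathrm{low}_i(\rho)$ and $\mathrm{high}_i(\rho)$ for the least and the greatest expected average reward of player $i$ during one period, over all starting vertices in $C$.

When $\rho$ is repeated, almost surely all limit points of player $i$'s average reward lie between those two numbers. This follows from the strong law for bounded martingale differences.

**Lemma 2 (App. A).** *Let $\alpha>0$ and $L\ge(n+1)(2mp^{-m}+1)/\alpha$. For each $g\in\mathrm{Freq}(C)$, some routine of period $L$ on $C$ satisfies $g-\alpha\le\mathrm{low}(\rho)\le\mathrm{high}(\rho)\le g+\alpha$.*

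**Two-player zero-sum games.** Consider a finite game played in rounds. In each round, Challenger receives a reward in $[0,1]$ that depends on the state, Prover picks an option, Challenger replies, and the next state is drawn. Challenger maximizes and Prover minimizes.

**Lemma 3 ([14, 17, 18]).** *For $\delta\in(0,1)$, the value $U$ of the discounted sum $\sum_t(1-\delta)^tr_t$ satisfies*
$$U=r+(1-\delta)\min_{\text{options}}\ \max_{\text{replies}}\ \mathbb E\,U(\text{next state}).$$
*As $\delta\to0$, the vector $\delta U$ converges to the value $W$ of the expected mean payoff. Prover has a memoryless strategy that guarantees $W$ from every state. What a given memoryless strategy guarantees can be computed in polynomial time.*

## 3 Requirements and promises

We use a unit of precision $\alpha$, a period $L$ for all routines, and a mesh $\theta$. They are fixed in Section 5.

**Requirements.** In a stochastic game, a requirement bounds the *expected* payoff of each player from below.

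**Definition 6 (Requirement).** A *requirement* $\lambda$ gives a number $\lambda_i(w)\in\alpha\mathbb Z\cap[-2,1]$ for each player $i$ and each vertex $w$. For a move $e$, we set $\lambda_i(e)=\max\{\lambda_i(w)\mid w\in\mathrm{Dev}_i(e)\}$, with $\max\emptyset=-\infty$. A profile is *$\lambda$-consistent* at a history $h$ with move $e$ if $u_i(h)\ge\lambda_i(e)$ for every $i$.

**Promises.** A *promise* is a vector $x\in(\theta\mathbb Z\cap[-2,2])^{2n}$. It announces that each player $i$ will get an expected payoff between $x_i$ and $-x_{n+i}$. The least promise is $\bot=(-2,\dots,-2)$. A *position* is a pair $(v,x)$ of a vertex and a promise.

**Definition 7 (Option).** Given $\lambda$, a position $(v,x)$ has two kinds of *options*.

- A *step* consists of a move $e$ from $v$ and a promise $x_w$ for each successor $w$. The mean $x'=\sum_wP(e,w)x_w$ must satisfy $x'\ge x+\theta$, and $x'_i\ge\lambda_i(e)$ for each $i\in\Pi$.
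- An *ending* consists of an end component $C$ through $v$ and routines $\rho^1,\dots,\rho^n$ on $C$. For all $i,k\in\Pi$ and $e\in C$, they must satisfy
$$\mathrm{low}_i(\rho^k)\ge\max\{x_i,\lambda_i(e)\}\qquad\text{and}\qquad\mathrm{high}_i(\rho^i)\le-x_{n+i}.$$

The *safe* positions form the largest set in which every position has an ending, or a step all of whose positions $(w,x_w)$ are in the set. Endings and such steps are called *safe options*.

Lowering a promise removes no option, and therefore preserves safety.

**Lemma 4.** *Suppose that the players start from a safe position $(v,x)$ and take safe options. After an ending, suppose that they play its routines, period by period, in some fixed order. Then they are $\lambda$-consistent at every history they reach, and each player $i$ gets an expected payoff of at least $x_i$.*

*If they cycle through $\rho^1,\dots,\rho^n$, the $q$-th stretch lasting $q!$ periods, then that expected payoff is also at most $-x_{n+i}$.*

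*Proof.* Promises are bounded, and each step raises them by $\theta$ in expectation. Hence an ending is reached almost surely, and the expected promise at that time is at least the current one.

After an ending, player $i$ almost surely gets at least $\min_k\mathrm{low}_i(\rho^k)$. This proves the lower bound and the consistency. With the growing stretches, his average at the end of a stretch of $\rho^i$ is at most $\mathrm{high}_i(\rho^i)+o(1)$, which proves the upper bound. ∎

## 4 Size of the trees

Since every step raises the promise, promises can only describe outcomes that settle within a bounded expected time. An equilibrium may settle arbitrarily late. In this section, we show how to shorten it.

**Definition 8 (Tree).** A *tree* is a finite rooted tree whose nodes carry vertices. Each internal node also carries a move from its vertex, and has one child for each successor of that move. This defines a probability distribution on the leaves. A labelling $z$ of the nodes by vectors is a *submartingale* if the label of each internal node is at most the expected label of its children.

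**Theorem 1 (App. B).** *There is an absolute constant $c_0$ with the following property. Let $\mathcal T$ be a tree, let $z$ be a submartingale on $\mathcal T$ with values in $[-1,1]^d$, and let $F$ be a set of leaves. For each $\kappa\in(0,1)$, there is a tree $\mathcal T'$ of depth at most*
$$B(\kappa)=\left\lceil\left(\frac{dm}{\kappa p^m}\right)^{c_0}\right\rceil,$$
*with a submartingale $z'$ and a map $o:\mathcal T'\to\mathcal T$, such that:*

1. *the two roots have the same vertex and the same label;*
2. *each node $\nu$ has the same vertex as $o(\nu)$, and $|z'(\nu)-z(o(\nu))|\le\kappa$;*
3. *if $\nu$ is internal, then $o(\nu)$ is internal and has the same move;*
4. *the probability of reaching a leaf $\nu$ with $o(\nu)\in F$ is at least $\mathbb P(F)-\kappa$.*

*Proof sketch.* A bounded submartingale changes substantially only a bounded number of times in expectation. Between two such changes, all but boundedly many moves are spent inside end components. We replace each stay in an end component by a short one with almost the same effect. If the component contains a chance move, that move is used as a coin. ∎

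We call $o(\nu)$ the *original* of $\nu$.

## 5 Constrained existence of a $\lambda$-consistent outcome

**Constants.** We take $d=2n+1$ in the definition of $B$, and we set:
$$\alpha=\frac1{\lceil40/\eta\rceil},\qquad L=\left\lceil\frac{(n+1)(2mp^{-m}+1)}{\alpha}\right\rceil,\qquad\beta=\frac{p\alpha}4,\qquad N=m\left(\left\lceil\frac2\beta\right\rceil+2\right)^{2n},$$
$$\gamma_k=\left(\frac{\alpha^2p}{20N^2}\right)^k,\qquad\kappa=\gamma_N,\qquad D=2(B(\alpha)+L),$$
$$H_0=0,\qquad H_{k+1}=p^{-N}(H_k+D+N+m+1),$$
$$T=\left\lceil\frac{4(D+H_m+1)}\alpha\right\rceil,\qquad\theta=\frac1{\lceil6(T+B(\kappa))/\beta\rceil}.$$
These numbers depend only on the game and on $\eta$. They satisfy $\kappa\le\alpha\le1/40$, $\beta\le\alpha/8$, $m\le N\le T$, $6\theta T\le\beta$ and $2\theta B(\kappa)\le\beta$.

**The requirement of an equilibrium.** In this section and the next, we fix an $\varepsilon$-SPE $\bar\sigma$ and a player $j$, and we write $b$ for $b_j$. For each player $i$ and each vertex $w$, let
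$$t_i(w)=\inf\{b_i(h)\mid\mathrm{last}(h)=w\}.$$
Let $\lambda_i(w)$ be the largest multiple of $\alpha$ that is at most $t_i(w)-\varepsilon-15\alpha$. By (1), if $e$ is the move of $h$, then
$$u_i(h)\ge\lambda_i(e)+15\alpha.\tag{2}$$

From now on we allow real vectors as promises, with the convention that they are rounded down to multiples of $\theta$. To obtain a step, it then suffices that $\sum_wP(e,w)x_w\ge x+2\theta$, and that $x_i\ge\lambda_i(e)$ for each $i\in\Pi$.

Let $\hat u(h)=(u(h),-u(h))$. The position of $h$ with *slack* $s$ is
$$[h,s]=(\mathrm{last}(h),\ \hat u(h)-s).$$
By (2), for $0\le s\le15\alpha$, the move of $h$ gives a step from $[h,s]$ to the positions $[h',s-2\theta]$ of its children.

**Definition 9 (Ripe history).** A history $h$ is *ripe* if there is an end component $C$ through $\mathrm{last}(h)$ such that:

- some $z\in\mathrm{Pay}(C)$ satisfies $|z-u(h)|\le\kappa$;
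- each move of $C$ is the move of a history $h'$ with $|u(h')-u(h)|\le\kappa$ and $|b(h')-b(h)|\le\kappa$.

**Lemma 5.** *From any history, $\bar\sigma$ almost surely reaches a ripe one. If $h$ is ripe, with end component $C$, then $[h,2\alpha]$ has an ending on $C$ such that $\mathrm{high}_j(\rho^j)\le b(h)+2\alpha$.*

*Proof.* Along the play, $u$ converges almost surely to $\mu$, and the bounded supermartingale $b$ converges too. By Lemma 1, all long enough prefixes are ripe.

For the second claim, let $g^1,\dots,g^n$ witness that $z\in\mathrm{Pay}(C)$, and apply Lemma 2 to each of them. We get $\mathrm{low}(\rho^k)\ge u(h)-2\alpha$ and $\mathrm{high}_i(\rho^i)\le u_i(h)+2\alpha$. By (2), each $e\in C$ satisfies $\lambda_i(e)\le u_i(h)-14\alpha$. Finally, $u_j(h)\le b(h)$. ∎

A *tree of $\bar\sigma$* is a tree whose nodes are histories, in which the internal nodes have the moves and the children given by $\bar\sigma$. By (1), the labelling $(\hat u,-b)$ is a submartingale on it.

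**Lemma 6.** *Let $\mathcal T$ be a tree of $\bar\sigma$ with root $h$, let $F$ be a set of leaves with $\mathbb P(F)\ge7/8$, and let $0\le s\le10\alpha$. Apply Theorem 1 to $(\hat u,-b)$, with precision $\kappa$ or $\alpha$. Call a leaf of $\mathcal T'$ successful if its original is in $F$.*

*Then the nodes of $\mathcal T'$ can be given promises such that the root is $[h,s]$ and every internal node makes a step. Relative to their originals, the successful leaves have slack at least $s-3\alpha$, and the other leaves have slack at least $s+\alpha$.*

*Proof.* Let $f(\nu)$ be the probability of success from $\nu$, so that $f(\mathrm{root})\ge3/4$. Let $\hat u'$ be the part of $z'$ that corresponds to $\hat u$. Put
$$x(\nu)=\hat u'(\nu)-s+2\theta\,\mathrm{depth}(\nu)+4\alpha\big(f(\nu)-f(\mathrm{root})\big).$$
This vector increases by at least $2\theta$ in expectation. It is at least $\hat u(o(\nu))-15\alpha$, so by (2) we obtain steps.

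The depth term and $|\hat u'(\nu)-\hat u(o(\nu))|$ are each at most $\alpha$. The last term is at most $\alpha$ on the successful leaves, and at most $-3\alpha$ on the others. ∎

Thus the successful branches give up some slack, and this restores the slack of the others.

**Theorem 2.** *For every history $h$, the position $[h,5\alpha]$ is safe.*

*Proof.* Follow $\bar\sigma$ from $h$ until the first ripe history. Cut the resulting tree at a depth where the set $F$ of ripe leaves has probability at least $1-\kappa$. Apply Lemma 6 with $s=5\alpha$ and precision $\kappa$.

The successful leaves have endings, by Lemma 5. The other leaves have slack at least $5\alpha$. So the positions that occur in these trees, together with all lower ones, form a set that has the property defining safety. ∎

In particular, all positions $(w,\bot)$ are safe. All the steps used in the next section lead to safe positions, by Theorem 2 and Lemma 6.

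## 6 The finite negotiation game

**Definition 10 (Finite negotiation game).** Let $\lambda$ be a requirement for which all positions $(w,\bot)$ are safe. The game $\Gamma_j$ is played on the safe positions. In a round at a vertex $v$, Challenger receives the reward $r_j(v)$, and:

- Prover proposes a safe option. If it is a step, it specifies a move $e$. If it is an ending, she is committed to repeat the routine $\rho^j$, which specifies $e$ in this round and the next ones. The state then records the routine and the time modulo $L$.
- Challenger may accept. The next vertex $w$ is drawn according to $e$, and the game continues from $(w,x_w)$, or with the routine.
- He may instead deviate to some $w\in\mathrm{Dev}_j(e)$. Any commitment is then cancelled, and the game continues from $(w,\bot)$.

Let $W$ and $U$ be the mean-payoff value and the $\delta$-discounted value of $\Gamma_j$. Both are nondecreasing in the promise. For each safe option at a position $\pi=(v,x)$, with move $e$ and random next state $\pi'$, Lemma 3 gives
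$$U(\pi)\le r_j(v)+(1-\delta)\max\Big\{\mathbb E\,U(\pi'),\ \max_{w\in\mathrm{Dev}_j(e)}U(w,\bot)\Big\},\tag{3}$$
$$W(\pi)\le\max\Big\{\mathbb E\,W(\pi'),\ \max_{w\in\mathrm{Dev}_j(e)}W(w,\bot)\Big\}.\tag{4}$$

**Example.** Suppose that a punishment leads to a sink of reward $1$ with probability $10^{-9}$. Otherwise, it leads to a vertex where player $j$ can either accept the payoff $0$, or deviate and have the same punishment start again. A single punishment gives him $10^{-9}$, but by deviating every time he gets $1$. Hence Theorem 1 alone does not bound $W$.

**Theorem 3.** *For the requirement $\lambda$ of Section 5, every vertex $w$ satisfies $W(w,\bot)\le t_j(w)+5\alpha$.*

The rest of this section proves that theorem.

**Cells and levels.** The *cell* of a history $h$ is the pair $(\mathrm{last}(h),\lfloor\hat u(h)/\beta\rfloor)$. There are at most $N$ cells. Replacing a history by another one in the same cell costs at most $\beta$ slack.

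For each nonempty cell, consider the infimum of $b$ over its histories, and sort those numbers. There are fewer than $N$ differences between consecutive ones. So for some $k<N$, no such difference lies in $[\gamma_{k+1},\gamma_k)$. Put
$$\gamma=\gamma_k,\qquad\omega'=\frac{\alpha p\gamma}{20N},\qquad\omega=\alpha\omega'=N\gamma_{k+1},$$
so that $\kappa\le\omega\le\omega'\le\alpha$.

Split the sorted list at each difference that is at least $\gamma$. The *level* of a cell, and of its histories, is the least number in its part of the list. Then:

- distinct levels differ by at least $\gamma$;
- every history of level $c$ satisfies $b\ge c$;
- every cell of level $c$ has a *representative*, that is, a history with $b<c+\omega$.

Define
$$\varphi(y)=y+\frac\alpha N\sum_{c\text{ a level}}\min\{y,c\}.$$
This function is concave, its slopes lie in $[1,2]$, and its slope drops by $\alpha/N$ at each level. For $y\ge0$, we have $y\le\varphi(y)\le y+\alpha$.

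Let $M$ be the maximum of $W(w,\bot)-\varphi(c)$ over all nonempty cells, where $w$ is the vertex of the cell and $c$ its level. If $M\le4\alpha$, the theorem follows. **We assume $M>4\alpha$, and derive a contradiction.**

Let $c^*$ be the level of a cell that attains $M$. Put $\psi=\varphi+M$ and $W^*=\psi(c^*)$, so that $c^*+4\alpha<W^*\le1$. By (1) and the definition of $M$, if $e$ is the move of $h$, then
$$W(w,\bot)\le\psi(b(h))\quad\text{for every }w\in\mathrm{Dev}_j(e).\tag{5}$$

**Lemma 7.** *Every history $h$ satisfies $W([h,5\alpha])\le\psi(b(h))+6\kappa$.*

*Proof.* Take the tree $\mathcal T'$ from the proof of Theorem 2. Its labelling gives a supermartingale $b'$ that is within $\kappa$ of $b\circ o$. Let $f(\nu)$ be the probability of success from $\nu$, so that $f(\mathrm{root})\ge1-2\kappa$. We show by backward induction that the position at $\nu$ has value at most
$$\psi(b'(\nu)+2\kappa)+1-f(\nu).$$

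At an unsuccessful leaf, this holds because $W\le1$.

At a successful leaf, Prover takes the ending of Lemma 5. If Challenger never deviates, he gets at most $b(o(\nu))+2\alpha$. If he deviates, he reaches a position of value at most $\psi(b(o(\nu))+\kappa)$, by ripeness and (5). Both numbers are at most $\psi(b'(\nu)+2\kappa)$.

At an internal node, use (4), (5) and Jensen's inequality. At the root, the bound gives the claim, since $\psi$ has slopes at most $2$. ∎

**Where Prover gains.** We need the following terms.

- A history is *admissible* if its level is at most $c^*$, and *calm* if $b\le c^*+\omega'$.
- A cell is *low* if its level is less than $c^*$.
- A cell is *good* if it is low, or if it contains a calm history that ends in a chance vertex and has a child in a low cell.
- A *core* history is a calm history whose cell is not good.

**Lemma 8.** *If $h$ is in a good cell, then $W([h,6\alpha])<W^*$.*

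*Proof.* If the cell is low, replace $h$ by the representative. Lemma 7 gives the bound $W^*-\gamma+\omega+6\kappa<W^*$.

Otherwise, replace $h$ by the calm history given by the definition, and make its chance move. Replace the child that lies in a low cell by the representative of that cell, if this lowers $b$. All this costs at most $2\beta+2\theta\le\alpha$ slack.

We obtain a random history whose value $y$ of $b$ satisfies $\mathbb E\,y\le c^*+\omega'$. Moreover, $y\le c^*-\gamma/2$ with probability at least $p$. If $\ell\in[1,2]$ is the right slope of $\psi$ at $c^*$, then
$$\psi(y)\le W^*+\ell\,(y-c^*)-\frac\alpha N\max\{0,c^*-y\}.$$
Challenger cannot deviate from a chance move. So (4) and Lemma 7 give
$$W([h,6\alpha])\le W^*+2\omega'-\frac{\alpha p\gamma}{2N}+6\kappa\le W^*+8\omega'-10\omega'<W^*.\qquad∎$$

Let $h$ be a core history. It has level $c^*$. If it ends in a decision vertex, then its child and its $j$-deviations are calm, by (1). If it ends in a chance vertex, then none of its children is in a low cell. They all satisfy $b\ge c^*$, and therefore also $b\le c^*+\omega'/p<c^*+\gamma$.

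In both cases, the children and the $j$-deviations of $h$ are admissible. Moreover, $\max\{b-c^*,0\}$ is a nonnegative supermartingale until the play leaves the core, whatever player $j$ does. Since $\omega/\omega'=\alpha$, we obtain:

> **(6)** From a core history with $b<c^*+\omega$, and for any strategy of player $j$, the probability of leaving the core through a history that is not calm is at most $\alpha$.

**A bounded potential.** Let $R$ be the set of the last vertices of admissible histories. Every $w\in R$ satisfies $W(w,\bot)\le W^*$, and equality holds for some $w$. If $b(h)<c^*+\gamma$, then the $j$-deviations of $h$ all end in $R$.

Put $U^*=\max_{w\in R}U(w,\bot)$. Then $\delta U^*\le1$, and $\delta U^*\to W^*$ as $\delta\to0$. There are finitely many positions and routines, so we can fix $\delta$ small enough that:

- **(i)** $U([h,6\alpha])\le U^*-H_m$ for every $h$ in a good cell, by Lemma 8;
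- **(ii)** $\delta(U^*-H_m)\ge W^*-\alpha/2$;
- **(iii)** for every routine with $\mathrm{high}_j\le c^*+3\alpha$, the discounted sum of $r_j-\delta U^*$ over one period has nonpositive expectation, from every starting vertex.

**Lemma 9.** *Every admissible history $h$ satisfies $U([h,10\alpha])\le U^*+D$.*

*Proof.* First let $h$ be a ripe core history, and let Prover take the ending of Lemma 5. Its routine $\rho^j$ satisfies (iii). All deviations from it lead to $R$, because $\omega'+\kappa<\gamma$.

Challenger's payoff minus $U^*$ is therefore at most the discounted sum of $r_j-\delta U^*$ up to his first deviation. Completing the last period changes that sum by at most $L$. Hence $U([h,2\alpha])\le U^*+L$.

Now let $A$ be the maximum of $U([h,10\alpha])-U^*$ over the admissible histories. We may assume $A>0$, so that by (i) it is attained in a cell that is not good. Move to the representative of that cell, which is a core history, with slack $9\alpha$.

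Follow $\bar\sigma$ until the history is ripe or leaves the core. Let $F$ consist of the leaves that are ripe core histories or lie in good cells. By (6) and Lemma 5, we can cut this tree at a finite depth so that $\mathbb P(F)\ge1-2\alpha\ge7/8$. Apply Lemma 6 with $s=9\alpha$ and precision $\alpha$. In the resulting tree:

- internal nodes have core originals, so every deviation leads to a value at most $U^*$;
- successful leaves have slack at least $6\alpha$, and hence value at most $U^*+L$;
- the other leaves have probability at most $1/4$, admissible originals and slack at least $10\alpha$, and hence value at most $U^*+A$.

By (3), we get $A\le B(\alpha)+L+A/4$. Thus $A\le D$. ∎

The constant $D$ was defined independently of $\theta$ and $\delta$. We now look for a lower bound of the same kind.

The numbers $U^*-U(w,\bot)$, for $w\in R$, take at most $m-1$ nonzero values. So for some $k<m$, none of them lies strictly between $H=H_k$ and $H'=H_{k+1}$. Let
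$$S=\{w\in R\mid U(w,\bot)\ge U^*-H\}.$$
A core history is *quiet* if none of its $j$-deviations ends in $S$. Every deviation from the move of a quiet history leads to a value at most $U^*-H'$.

Player $j$ will count the number $k$ of rounds since his last deviation, which we call the *age*. We attach to it the slack
$$s_k=\begin{cases}12\alpha+2\theta\,(3T-k)&\text{if }k\le T,\\ 12\alpha+2\theta\,((-k)\bmod T)&\text{if }k>T.\end{cases}$$
Then $12\alpha\le s_k\le12\alpha+\beta$. We have $s_{k+1}\le s_k-2\theta$, except possibly when $k$ is a positive multiple of $T$. Moreover,
$$s_{k+q}\le s_k-2\theta\min\{q,m\}\qquad\text{for all }k\le T\text{ and }q\ge0.\tag{7}$$

For an admissible history $h$, put $\Phi(h,k)=U([h,s_k])$. The pair $(h,k)$ is *doomed* if there are histories $h=h_0,\dots,h_q$, with $q\ge0$, such that:

- each of them is a child of the previous one;
- $h_0,\dots,h_{q-1}$ are quiet;
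- $\Phi(h_q,k+q)\le U^*-H'$.

By (i), a history in a good cell is doomed at every age.

**Lemma 10.** *If $(h,k)$ is doomed and $k\le T$, then $\Phi(h,k)<U^*-H$.*

*Proof.* Suppose first that $h_0,\dots,h_{q-1}$ all end in decision vertices. Then $u$ is constant along the sequence. Deleting cycles leaves a path of at most $\min\{q,m\}$ moves. Prover follows it, and by (7) she arrives with slack at least $s_{k+q}$. By (3),
$$\Phi(h,k)\le U^*-H'+m<U^*-H.$$

Otherwise, let $h_c$ be the last of $h_0,\dots,h_{q-1}$ that ends in a chance vertex. Since $2\theta m\le\beta$, the same argument gives
$$U([h_{c+1},12\alpha+2\beta])\le U^*-H'+m.\tag{8}$$

Delete from $h_0,\dots,h_c$ the cycles between equal cells. This leaves quiet histories $g_0,\dots,g_l=h_c$ in distinct cells, so that $l<N$. The history $g_0$ is in the cell of $h$. For $t<l$, a *designated* child of $g_t$ is in the cell of $g_{t+1}$. The designated child of $g_l$ is $h_{c+1}$.

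Prover plays the moves of $g_0,\dots,g_l$, with the promises
$$x_t=\beta\lfloor\hat u(g_t)/\beta\rfloor-12\alpha+\beta+2\theta t.$$
For every history $g$ in the cell of $g_t$, we have
$$\hat u(g)-12\alpha\le x_t\le\hat u(g)-12\alpha+2\beta.$$

At a decision vertex, $x_{t+1}=x_t+2\theta$, so this is a step by (2). At a chance vertex, she gives the designated child the promise $x_{t+1}$, or the slack $12\alpha+2\beta$ if $t=l$. She gives the other children the slack $10\alpha$. Those have total probability at least $p$, so the mean promise is at least
$$\hat u(g_t)-12\alpha-2\beta+2p\alpha\ \ge\ x_t+4\beta,$$
and this is a step too.

Let $Y_t$ be $U^*+D$ minus the value of the $t$-th position of this branch. By Lemma 9, we have $Y_t\ge0$, and the other children have value at most $U^*+D$. Hence (3) gives
$$Y_t\ge p\min\{Y_{t+1},H'\}-1.$$
By (8), $Y_{l+1}\ge H'-m$. Therefore
$$Y_0\ge p^NH'-m-N=H+D+1.$$
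The promise of $[h,s_k]$ is at most $x_0$, so $\Phi(h,k)\le U^*-H-1$. ∎

**Link with the equilibrium.** We now let player $j$ use $\Phi$ against $\bar\sigma$.

*Proof of Theorem 3.* Choose $w\in R$ with $U(w,\bot)=U^*$. Let $h^\circ$ be the representative of a cell at $w$ of level at most $c^*$, so that $b(h^\circ)<c^*+\omega$.

From $h^\circ$, starting at age $0$, player $j$ plays as follows at each core history $h$ of age $k$.

- If $h$ is quiet, he follows $\bar\sigma$.
- Otherwise, let $w'\in S$ be a vertex to which he can deviate, with $U(w',\bot)$ maximal, and let $h'$ be the only child of $h$. If $k\ge T$ or $U(w',\bot)\ge\Phi(h',k+1)$, he deviates to $w'$ and resets the age to $0$. If not, he follows $\bar\sigma$.

We consider the play up to and including the first history that is not calm.

*No doomed pair is visited.* At age $0$, the current vertex $w'$ is in $S$. So $\Phi\ge U(w',\bot)\ge U^*-H$, and Lemma 10 applies. If a quiet history is not doomed, then by definition its children are not doomed either. Finally, if he follows $\bar\sigma$ at a history that is not quiet, then $k+1\le T$ and $\Phi(h',k+1)>U^*-H$, and Lemma 10 applies again.

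In particular, no good cell is visited, so the play stays in the core as long as it is calm. Write $\Phi_t$ for the value of $\Phi$ at round $t$. With Lemma 9, we have
$$U^*-H'<\Phi_t\le U^*+D.$$

*The rewards are high.* Call a round *exceptional* if its age is a positive multiple of $T$, or if player $j$ deviates at an age $k\ge T$. At most $2t/T$ of the first $t$ rounds are exceptional.

In any other round, apply (3) to the step that follows $\bar\sigma$ from $[h,s_k]$. The maximum in (3) is at most $\mathbb E_t\Phi_{t+1}$, where $\mathbb E_t$ is the expectation given the past. At a quiet history, this is because deviations are worth at most $U^*-H'$. At the other histories, it is because player $j$ takes the better alternative. With (ii), we obtain
$$r_j(v_t)+\mathbb E_t\Phi_{t+1}-\Phi_t\ \ge\ \delta\,\mathbb E_t\Phi_{t+1}\ \ge\ W^*-\alpha/2.$$
In an exceptional round, the left-hand side is at least $-(D+H')$. So the inequality fails by at most $D+H_m+1$, which is at most $\alpha T/4$.

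Sum over the rounds. Since $\Phi$ is bounded, the strong law for martingale differences gives $\mu_j\ge W^*-\alpha$ almost surely on the event that the play stays calm forever. By (6), that event has probability at least $1-\alpha$. Hence
$$b(h^\circ)\ge(1-\alpha)(W^*-\alpha)\ge W^*-2\alpha>c^*+2\alpha.$$
This contradicts $b(h^\circ)<c^*+\omega$. So $M\le4\alpha$, and the theorem follows. ∎

## 7 Algorithm and complexity

**Definition 11 (Witness).** A *witness* for an instance consists of a requirement $\lambda$ and, for each player $j$, a memoryless strategy $\tau^j$ for Prover in $\Gamma_j$. Let $x^0$ be the vector $(y^-,-y^+)-5\alpha$, rounded down. The witness is *valid* if:

- the position $(v_0,x^0)$ and all positions $(w,\bot)$ are safe;
- from each position $(w,\bot)$, the strategy $\tau^j$ holds Challenger's expected mean payoff to at most $\lambda_j(w)+\varepsilon+21\alpha$.

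**Lemma 11.** *Every positive instance has a valid witness.*

*Proof.* Take an $\varepsilon$-SPE that meets the thresholds, and its requirement $\lambda$ from Section 5. Since $x^0\le\hat u(v_0)-5\alpha$, Theorem 2 gives the first condition. For the second, take optimal memoryless strategies. Theorem 3 and the inequality $t_j(w)\le\lambda_j(w)+\varepsilon+16\alpha$ give the required bound. ∎

**Lemma 12.** *An instance that has a valid witness is not negative.*

*Proof.* We define a profile. The players start from $(v_0,x^0)$ and take safe options. After an ending, they cycle through its routines as in Lemma 4.

Whenever the action profile played differs from the prescribed one, let $j$ be the least player who departed from it, and let $w$ be the new vertex. From then on, and until the next departure, all players follow $\tau^j$ from $(w,\bot)$.

By Lemma 4, this profile is $\lambda$-consistent at every history. Its payoff vector lies between $y^--6\alpha$ and $y^++6\alpha$.

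Fix a history $h$, a player $i$ and another strategy for him. Until he first departs from the profile, the play has the same law as without deviation. Suppose that he first departs at $h'$, and moves to $w$. The rest of the play is then a play of $\Gamma_i$ from $(w,\bot)$ in which Prover follows $\tau^i$. So his conditional expected payoff is at most
$$\lambda_i(w)+\varepsilon+21\alpha\le u_i(h')+\varepsilon+21\alpha.$$
Averaging over the first departure gives $b_i(h)\le u_i(h)+\varepsilon+21\alpha$. We conclude with $21\alpha\le\eta$. ∎

**Lemma 13.** *Witnesses have doubly exponential size, and their validity can be checked in doubly exponential time.*

*Proof.* The numbers $1/\alpha$, $L$, $N$ and $D$ are at most exponential in the size of the instance. Hence $1/\kappa$, $B(\kappa)$, $H_m$, $T$ and $1/\theta$ are at most doubly exponential. So are the numbers of positions, steps, routines and endings.

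The safe positions are found by a greatest fixed point iteration. The games $\Gamma_j$ can then be built explicitly, and the second condition is checked by Lemma 3. ∎

Guessing a witness and checking it gives our main result.

**Theorem 4.** *The approximate $\varepsilon$-SPE threshold problem for pure strategies, in concurrent stochastic mean-payoff games, can be solved in nondeterministic doubly exponential time.*

*Remark.* Enumerating the witnesses gives a deterministic algorithm. Alternatively, one can enumerate the requirements and solve the games $\Gamma_j$ directly. With the quasipolynomial algorithm of the recent preprint [16], this takes deterministic doubly exponential time.

**Corollary 1.** *If a game has an $\varepsilon$-SPE with payoff vector $y$, then for each rational $\eta\in(0,1]$ it has a finite-memory $(\varepsilon+\eta)$-SPE with payoff vector at least $y-\eta$. The number of memory states is at most doubly exponential in the sizes of the game and of $\eta$.*

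*Proof.* Lemmas 11 and 12 do not use the rationality of $\varepsilon$ or of the thresholds. Apply them with $y^-=y^+=y$, but repeat a single routine after the initial ending. Only the upper bound on the payoffs is lost. ∎

**Corollary 2.** *The infimum $\varepsilon^*$ of the numbers $\varepsilon$ for which a given game has an $\varepsilon$-SPE can be computed up to any precision.*

*Proof.* Take $\eta$ to be the inverse of an integer, with trivial thresholds, and run the algorithm for $\varepsilon=0,\eta,2\eta,\dots,1$. Every profile is a $1$-SPE, so some value is accepted. The first one satisfies $|\varepsilon-\varepsilon^*|\le\eta$. ∎

## A Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Almost surely, every successor of a move that is played infinitely often is visited infinitely often. Hence $C$ is an end component.

By the strong law for martingale differences, almost surely every limit point of the empirical distribution of the moves is a circulation on $C$. For each player $k$, choose a limit point along which his average reward tends to $\mu_k$. Its reward vector $g^k$ satisfies $g^k\ge\mu$ and $g^k_k=\mu_k$. ∎

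*Proof of Lemma 2.* The extreme circulations are the stationary distributions of the recurrent classes of pure memoryless policies [17]. By Carathéodory's theorem, $g=\sum_ka_kg_k$ is a convex combination of at most $n+1$ of their reward vectors.

Extend the $k$-th policy to all of $C$ by moving towards its recurrent class along shortest paths. A fixed vertex of that class is then reached from anywhere in expected time at most $mp^{-m}$. Let $\chi(v)$ be the expected sum of $r-g_k$ from $v$ until that time, so that $|\chi|\le mp^{-m}$.

This function solves the Poisson equation $\chi(v)+g_k=r(v)+\mathbb E\,\chi(\text{next vertex})$. Hence the expected total reward over $t$ rounds is within $2mp^{-m}$ of $tg_k$.

Play the policies in turn, the $k$-th one for $a_kL$ rounds up to rounding. The total error is at most $(n+1)(2mp^{-m}+1)\le\alpha L$. ∎

## B Proof of Theorem 1

**Zones.** The root of $\mathcal T$ is an *anchor*. Another node is an anchor if its label differs by more than $\kappa/4$ from the label of the last anchor above it. The *zone* of an anchor consists of that anchor and of the nodes below it that are reached before any other anchor.

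Let $X$ be a submartingale with values in $[0,2]$, sampled at increasing stopping times. Then $\mathbb E[X_{k+1}^2-X_k^2]\ge\mathbb E[(X_{k+1}-X_k)^2]$, so the expected sum of its squared increments is at most $4$. Apply this to each coordinate of $z+1$. From any node, the expected number of zones visited is at most $2+64d/\kappa^2$.

**Idle and active nodes.** Fix a zone. An internal node of the zone is *confined* if all its children are in the zone. Consider the moves of the confined nodes, and the maximal end components of that set of moves. A confined node is *idle* if its move belongs to one of those components. All other internal nodes are *active*.

We can rank the vertices from $1$ to $m$ so that the rank is constant on each component, and so that each move of a confined active node has a successor of smaller rank. Indeed, contract each component to a point. Every nonempty set of points contains a point all of whose remaining moves can leave the set, since otherwise some end component would contain one of those moves. Remove such points one at a time, and rank them in that order.

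At each active node, with probability at least $p$, the rank decreases or the zone is left. Idle nodes preserve the rank. After $m$ such successes in a row, the zone has been left. So the expected number of active nodes met in one zone is at most $mp^{-m}$.

Let $A(h)$ be the expected number of active nodes met from the node $h$, including $h$ itself. Then
$$A(h)\le K:=(2+64d/\kappa^2)\,mp^{-m}.$$
Let $f(h)$ be the probability of reaching $F$ from $h$. Put
$$J=2\lceil4K/\kappa\rceil,\qquad\zeta=\frac\kappa{4J},\qquad\xi=\frac\zeta{2(d+3)}.$$

**Gadgets.** Let $h$ be an idle node, whose move is in the component $C$. Follow $\mathcal T$ from $h$ until the first node that is not idle, which we call the *exit*. The exit is in the same zone, and its vertex is in $C$. The expected values of $A$ and $f$ at the exit are $A(h)$ and $f(h)$, and that of $z$ is at least $z(h)$.

We replace this part of the tree by a *gadget*, which uses only moves of $C$.

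If $C$ has no chance move, the exit is unique. The gadget is a path to its vertex, of length between $1$ and $m$.

Otherwise, by Carathéodory's theorem, some distribution on at most $d+3$ exits gives the same expectations to $z$, $A$ and $f$. The gadget proceeds as follows.

1. It goes to a chance vertex of $C$ and makes its move, $q=\lceil1/(p\xi)\rceil$ times in all. Each resulting path has probability at most $(1-p)^q\le\xi$.
2. It assigns those paths greedily to the exits, which matches the chosen distribution up to $(d+2)\xi$ in total variation.
3. It continues each path until the vertex of its exit is reached.

Any vertex of $C$ can be reached in expected time at most $mp^{-m}$. So we can cut the gadget at depth $\lceil(q+1)(mp^{-m}+1)/\xi\rceil$, and the paths that are cut have probability at most $\xi$. Their leaves are called *lost*, and are assigned to any node of the zone with the same vertex.

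The expectations of $z$, $A/K$ and $f$ over the nodes assigned to the leaves of the gadget are within $\zeta$ of their expectations at the exit.

**Construction.** We build $\mathcal T'$ in stages numbered $0,\dots,J-1$. Stage $k$ starts at a node of $\mathcal T'$ that is assigned to a node $h$ of $\mathcal T$ and has the label $z(h)+k\zeta$. Initially, $h$ is the root.

- If $h$ is a leaf, the branch stops.
- If $h$ is active, we copy its move, and the next stage starts from its children.
- If $h$ is idle, we insert the gadget, and the next stage starts from its leaves that are not lost.

Each node of a gadget, other than its root, gets as label the conditional expectation of $z$ at the leaves of the gadget, plus $(k+1)\zeta$. The resulting labelling $z'$ is a submartingale.

The original of a leaf of $\mathcal T'$, or of a copied node, is the node assigned to it. The original of an internal node of a gadget is a confined node of the zone that has the same move. In a gadget, all labels before the shift are within $\kappa/4$ of the label of the anchor, by convexity. The shift is at most $J\zeta=\kappa/4$. This proves items 1 to 3.

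Each copied node lowers the expectation of $A$ by $1$, and each gadget raises it by at most $K\zeta$. So the expected number of copied nodes is at most $K+JK\zeta\le2K$. No two gadgets are consecutive, so a branch that goes through all $J$ stages contains at least $J/2$ copied nodes. This has probability at most $4K/J\le\kappa/2$.

The lost leaves have total probability at most $J\xi\le\kappa/4$. The expectation of $f\circ o$ over the leaves of $\mathcal T'$ is at least $\mathbb P(F)-J\zeta=\mathbb P(F)-\kappa/4$. On the branches that are neither lost nor go through all the stages, $f\circ o$ is the indicator of $F$. This proves item 4.

Finally, the depth of $\mathcal T'$ is at most $J$ times the largest depth of a stage, which is polynomial in $d$, $m$, $p^{-m}$ and $1/\kappa$. ∎
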